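\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf UNRUH-LIKE EFFECTS AT BOUNDED ENERGY:\\ HOW THERMAL CAN THEY BE?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In storage rings, traps and laser fields the accelerated detector has a bounded Lorentz factor $\gamma$, and its vacuum noise is not Planckian. We ask how much of this defect can be removed by choosing another orbit. For a continuously operated Unruh--DeWitt detector in the massless scalar vacuum in $3+1$ dimensions, we prove that the least possible distance from a Planck spectrum, over all worldlines, is of exact order $1/\ln\gamma$. For the squared ratio $K$ of colour temperature to brightness temperature we obtain sharp constants. At speeds up to $v\le 4c/5$ the least value of $K$ is $1+2c^2/3v^2$, and uniform circular motion attains it. At high energy the least value is $1+4\sqrt6/(9\ln2\gamma)$ up to terms of order $(\ln\gamma)^{-2}$, and a rectilinear oscillation attains this asymptotic value.
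\end{abstract}

\section{Introduction}

A detector with constant proper acceleration $a$ along a straight line is excited by the vacuum at the rate \cite{unruh}
\begin{equation}
P_T(E)=\frac{1}{2\pi}\,\frac{E}{e^{E/T}-1},\qquad T=\frac{a}{2\pi}.
\end{equation}
Here $E$ is its energy gap, a coupling factor is omitted, and $\hbar=c=k_B=1$. The energy of such a detector grows without limit. The laboratory proposals surveyed by Rosu \cite{rosu} use orbits of bounded energy instead: electrons in a storage ring \cite{bl}, in a Penning trap \cite{rogers}, in a crystal channel or in a laser field. His principal objection to the ring and the trap is that circular noise is not universal, since it depends on the speed as well as on the acceleration. This leaves open whether a better orbit would remove the objection.

Later work has treated particular families of orbits. The stationary worldlines were classified by Letaw \cite{letaw}, and their gap-dependent temperatures were studied by Good {\em et al.} \cite{good} and Biermann {\em et al.} \cite{bier}. Doukas {\em et al.} \cite{douk} compared three rectilinear oscillations numerically, including alternating uniform acceleration. Wang {\em et al.} \cite{wang} recently computed the period-averaged rates on the laser-driven orbit of Chen and Tajima \cite{ct}. For general motion there are high-gap and adiabatic expansions \cite{om,kp,bv}, and Matsuda's analysis of the high-gap tail for a burst of acceleration \cite{mats}. Trajectories have also been optimized for the size of a single excitation amplitude \cite{ak}. To our knowledge, none of these works bounds the departure from Eq.~(1.1) over all worldlines of bounded energy, or finds the best such worldline. We address both questions here.

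Suppose that the laboratory speed never exceeds $v<1$, and write
\begin{equation}
v=\tanh\eta,\qquad \gamma=\cosh\eta ,
\end{equation}
so that $\eta\simeq\ln2\gamma$ at high energy. We call $\eta$ the {\em rapidity bound}. The orbit may be three-dimensional and need not be periodic. Let $F(E)$ be the long-time mean excitation rate, defined in Section 2.

\medskip\noindent{\bf Theorem 1.} {\em There are absolute constants $c_1,c_2>0$ with the following properties.

(i) For every worldline with rapidity bound $\eta$ and every $T>0$,
\begin{equation}
\int_0^\infty\frac{|F(E)-P_T(E)|}{1+E^2/T^2}\,dE\ \ge\ \frac{c_1T^2}{1+\eta}.
\end{equation}

(ii) For every $\eta\ge4$ and $T>0$ there is a periodic worldline with rapidity bound $\eta$ such that, for all $E\ge0$,
\begin{equation}
|F(E)-P_T(E)|\ \le\ \frac{c_2}{\eta}\,\frac{T}{1+E^2/T^2}.
\end{equation}}

By H\"older's inequality, the least relative distance from a Planck spectrum is therefore of exact order $1/\ln\gamma$ in every norm $L^p$, $1\le p\le\infty$.

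Sharp constants can be found for a radiometric measure of the same defect. Put $M_n=\int_0^\infty E^nF(E)\,dE$. Let the brightness temperature $T_b$ be that of the black body with the same $M_0$. Let the colour temperature $T_c$ be that of the black body with the same $M_2/M_0$. For $M_0>0$ set
\begin{equation}
K=\Big(\frac{T_c}{T_b}\Big)^2=\frac{5M_2}{24\pi M_0^2}.
\end{equation}
A Planck spectrum has $K=1$. Denote by $K_*(\eta)$ the infimum of $K$ over all worldlines with rapidity bound $\eta$.

\medskip\noindent{\bf Theorem 2.} {\em (i) If $v\le4/5$, then
\begin{equation}
K_*=1+\frac{2}{3v^2}.
\end{equation}
Among motions with periodic velocity, only uniform circular motion at speed $v$ attains this value.

(ii) If $\eta\ge9/2$, then
\begin{equation}
1+\frac{c_*}{\eta}\ <\ K_*\ <\ \Big(1-\frac{c_*}{\eta}\Big)^{-1},\qquad c_*=\frac{4\sqrt6}{9}\simeq1.089 .
\end{equation}}

An explicit lower bound that holds at every $\eta$ is given in Eq.~(5.2).

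The paper is arranged as follows. Section 2 fixes the detector model. Section 3 derives two sum rules and a method for bounding them. Sections 4 and 5 prove Theorem 2, first at the speeds of traps and then at those of accelerators. Sections 6 and 7 prove Theorem 1, and the last section discusses the consequences for experiments.

\section{Unruh's Detector in Continuous Operation}

We use the signature $(+,-,-,-)$. A worldline $x(\tau)$ is parametrized by proper time $\tau\in\mathbb R$. Its four-velocity $u=\dot x$ is smooth and obeys $u^0\le\cosh\eta$. Each derivative of $u$ is assumed bounded, but these bounds do not enter the results.

Let $\sigma(\tau,\tau')$ be the proper length of the chord between two points of the worldline. Then
\begin{equation}
\sigma^2(\tau,\tau+s)=\int_0^s\!\!\int_0^s u(\tau+s_1)\cdot u(\tau+s_2)\,ds_1ds_2\ \ge\ s^2 .
\end{equation}
The vacuum Wightman function of the massless scalar field along the worldline is \cite{ls}
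\begin{equation}
W=-\frac{1}{4\pi^2(\tau-\tau'-i0)^2}+R,\qquad
R=\frac1{4\pi^2}\Big[\frac1{(\tau-\tau')^2}-\frac1{\sigma^2}\Big].
\end{equation}
By Eq.~(2.1), $R$ is smooth and nonnegative, and $R\le{\rm const}/[1+(\tau-\tau')^2]$.

Switch the detector with $\chi(\tau/L)$, where $\chi$ is real, smooth, compactly supported and $\int\chi^2=1$. Define the mean of a function by
\[
\av g=\lim_{L\to\infty}\frac1L\int\chi^2(\tau/L)\,g(\tau)\,d\tau .
\]
For periodic motion this is the mean over a period. In general, a diagonal argument gives a sequence $L\to\infty$ along which all the means used below exist, and our results hold for every such sequence. The mean is positive and invariant under shifts of $\tau$. Also $\av{\dot g}=0$ when $g$ and $\dot g$ are bounded. The uniform bounds on $u$ allow us to differentiate under the mean with respect to $s$.

The first-order transition probability per unit proper time is
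\[
\frac1L\iint\chi(\tau/L)\chi(\tau'/L)\,e^{-iE(\tau-\tau')}\,W\,d\tau\,d\tau' .
\]
By dominated convergence it tends to
\begin{equation}
F(E)=-\frac{E}{2\pi}\Theta(-E)+2\int_0^\infty\bar R(s)\cos Es\,ds,\qquad \bar R(s)=\av{R(\tau,\tau+s)} .
\end{equation}
The function $\bar R$ is even and smooth. We have $F\ge0$, because $F$ is a limit of probabilities. We also have $F(E)\le F(0)$ for $E\ge0$, because $\bar R\ge0$. The positivity of $F$ justifies Fourier inversion,
\begin{equation}
\bar R(s)=\frac1\pi\int_0^\infty F(E)\cos Es\,dE ,
\end{equation}
and gives $M_0=\pi\bar R(0)$ and $M_2=-\pi\bar R''(0)$.

Since $F(-E)-F(E)=E/2\pi$, the usual detailed-balance temperature $T(E)$ is the solution of $F(E)=P_{T(E)}(E)$. The ratio of the upward and downward rates thus determines $F$ without knowledge of the coupling.

Finally, the dilation $x(\tau)\to\xi\,x(\tau/\xi)$ preserves $\eta$ and $K$. It sends $F(E)$ to $\xi^{-1}F(\xi E)$, and $P_T$ to $P_{T/\xi}$. We use it to fix the unit of time.

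\section{Unruh Effect and Radiometric Sum Rules}

Put $a^2=-\dot u^2$, and let $J=\ddot u-a^2u$ be the relativistic jerk \cite{rt}. It is orthogonal to $u$. With $j^2=-J^2$ we have $\ddot u^2=a^4-j^2$. Integration by parts under the mean gives
\[
\av{u(\tau)\cdot u(\tau+s)}=1+\tfrac12\av{a^2}s^2+\tfrac1{24}\av{a^4-j^2}s^4+O(s^6).
\]
The quantity $\sigma^2(\tau-s/2,\tau+s/2)$ is even in $s$. By Eq.~(2.1) it equals $s^2+a^2s^4/12+g(\tau)s^6+O(s^8)$, with $\av g=\av{a^4-j^2}/360$. Inverting this series and averaging,
\[
4\pi^2\bar R(s)=\frac{\av{a^2}}{12}-s^2\Big\langle\frac{a^4}{240}+\frac{j^2}{360}\Big\rangle+O(s^4).
\]
Hence
\begin{equation}
M_0=\frac{\av{a^2}}{48\pi},\qquad M_2=\frac{\av{a^4+\frac23j^2}}{480\pi},\qquad
K=\frac{\av{a^4+\frac23j^2}}{\av{a^2}^2}.
\end{equation}
For a black body, $M_0=\pi T^2/12$ and $M_2=\pi^3T^4/30$, which explains Eq.~(1.5).

Short-time expansions of this kind are standard. Uniform circular motion has $j=a^2/v$ and therefore $K=1+2/3v^2$, which can be read off from the expansion in Ref.~\cite{douk}. Our task is to bound $K$ over all worldlines.

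The four-velocity moves in the hyperbolic space $\mathbb H^3$ of unit future timelike vectors. We write $(\cdot,\cdot)$ for its positive metric. The curve $u(\tau)$ has velocity $\dot u$ and covariant acceleration $J$. Its distance $\rho$ from the laboratory four-velocity obeys $\rho\le\eta$. Let $n$ be the unit radial vector, and put
\[
w=a^2,\qquad p=(\dot u,n),\qquad\text{so that}\quad 0\le p^2\le w .
\]
We bound $K$ by adding a total derivative to its numerator. This is the auxiliary-function method for time averages \cite{tgd}.

\medskip\noindent{\bf Lemma.} {\em Let $f$ be a smooth odd function on $[-\eta,\eta]$, let $\mu$ be real, and let $\alpha,\beta>0$. Define
\begin{align}
G_\parallel&=w^2+f'(\rho)\,w(1-\mu w)-\tfrac38f(\rho)^2(1-3\mu w)^2,\\
G_\perp&=w^2+f(\rho)\coth\rho\;w(1-\mu w)-\tfrac38f(\rho)^2(1-\mu w)^2 .
\end{align}
If both are at least $2\alpha w-\beta$ for all $0\le\rho\le\eta$ and $w\ge0$, then $K\ge\alpha^2/\beta$.}

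\medskip\noindent{\em Proof.} The vector field $fn$ is the gradient of a smooth radial function on the ball $\rho\le\eta$. The Hessian of that function has radial eigenvalue $f'$ and tangential eigenvalue $f\coth\rho$. Also $\dot w=2(\dot u,J)$. The bounded quantity $\Phi=fp\,(1-\mu w)$ therefore obeys
\[
\dot\Phi=[f'p^2+f\coth\rho\,(w-p^2)](1-\mu w)+(J,Y),\qquad Y=f\,[(1-\mu w)n-2\mu p\,\dot u].
\]
Completing the square in $J$ gives
\begin{equation}
w^2+\tfrac23j^2+\dot\Phi=\tfrac23\,|J+\tfrac34Y|^2+G,
\end{equation}
where
\[
G=w^2+[f'p^2+f\coth\rho\,(w-p^2)](1-\mu w)-\tfrac38f^2\big[(1-\mu w)^2-4\mu p^2(1-2\mu w)\big].
\]
At fixed $\rho$ and $w$, $G$ is affine in $p^2$. It equals $G_\perp$ at $p^2=0$ and $G_\parallel$ at $p^2=w$, so $G\ge2\alpha w-\beta$.

Dilate the worldline so that $\av w=\beta/\alpha$. The mean of Eq.~(3.4) gives $\av{w^2+\frac23j^2}\ge\beta$, that is, $K\ge\alpha^2/\beta$. \hfill$\Box$

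\section{Unruh Effect in Traps: The Circle Is Optimal}

We prove Theorem 2(i). Let $0<v\le4/5$, and put
\[
\epsilon=\frac{2}{2+3v^2},\qquad r=\sqrt{1-\epsilon},\qquad b=2\arctan\sqrt r,\qquad t=\frac\rho\eta .
\]
In the Lemma take $\mu=0$, $\alpha=1$, $\beta=r^2$ and
\begin{equation}
f=2\epsilon v\,y,\qquad y=\frac{\tan(bt/2)}{\sqrt r}\in[0,1].
\end{equation}
Note that $\alpha^2/\beta=1+2/3v^2$. Since $\frac32\epsilon v^2=r^2$, we have $r^2-\frac38f^2=r^2(1-\epsilon y^2)$.

Let $\kappa=\min(f',f\coth\rho)$ and $z_+=\max(z,0)$. Minimizing over $w\ge0$ gives
\begin{equation}
\min(G_\parallel,G_\perp)-2w+r^2\ \ge\ r^2(1-\epsilon y^2)-(1-\kappa/2)_+^2 .
\end{equation}
Concavity in $y^2$ gives $\sqrt{1-\epsilon y^2}\ge1-(1-r)y^2$. The right side of Eq.~(4.2) is therefore nonnegative if
\begin{equation}
\kappa/2\ \ge\ (1-r)(1+ry^2)=(1-r)\sec^2(bt/2),
\end{equation}
and it is positive if this inequality is strict.

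Using $\sin b=2\sqrt r/(1+r)$, we find
\[
\tfrac12f\coth\rho=(1-r)\sec^2(bt/2)\,N(t),\qquad \tfrac12f'=(1-r)\sec^2(bt/2)\,N(0),
\]
where
\[
N(t)=\frac{v\sin bt}{\sin b\,\tanh\eta t},\qquad N(0)=\frac{vb}{\eta\sin b},\qquad N(1)=1 .
\]
It is enough to show that $N(t)>1$ for $0\le t<1$.

Consider $t=0$ first. An alternating series gives
\[
\frac b{\sin b}=(1+r)\frac{\arctan\sqrt r}{\sqrt r}=1+\sum_{m\ge1}\frac{(-1)^{m+1}\,2r^m}{4m^2-1}\ \ge\ 1+\frac{2r}3-\frac{2r^2}{15}.
\]
For $v\le4/5$ we have $0.874\,v\le r\le0.7$. Hence $b/\sin b\ge1+0.573\,r>1+v/2$. On the other hand, $\eta/v={\rm artanh}(v)/v$ is convex in $v$. It equals $1$ at $v=0$ and $\frac54\ln3<1.4$ at $v=4/5$. Hence $\eta/v\le1+v/2$, and $N(0)>1$.

For $t>0$ we have
\[
\frac{tN'}{N}=bt\cot bt-\frac{2\eta t}{\sinh2\eta t}.
\]
The partial fractions of the cotangent show that $z\cot z$ is strictly concave in $z^2$ for $z<\pi$. The product $z/\sinh z=\prod_{m\ge1}(1+z^2/m^2\pi^2)^{-1}$ is log-convex in $z^2$, and so convex. Thus $tN'/N$ is strictly concave in $t^2$ and vanishes at $t=0$. It can change sign only once, from positive to negative. Together with $N(0)>N(1)=1$, this gives $N>1$ on $[0,1)$.

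The Lemma now yields $K\ge1+2/3v^2$, and the circle attains this value.

Suppose that $u$ is periodic and that equality holds. Dilate so that $\av w=r^2$. By Eq.~(3.4), the nonnegative function $\frac23|J+\frac34Y|^2+G-2w+r^2$ has zero mean, so it vanishes identically. Inequality (4.3) is strict for $\rho<\eta$, so $\rho\equiv\eta$. Moreover $J=-\frac34fn$ is normal to the sphere $\rho=\eta$. Hence $u$ follows a great circle of that sphere at a constant rate. This is uniform circular motion at speed $v$. \hfill$\Box$

\section{Unruh Effect at Accelerator Energies}

For any $\eta>0$ define
\begin{equation}
S=\sqrt{1+\tfrac{27}2\eta^2},\qquad \nu=\frac{18(\eta\coth\eta-1)}{S-1},\qquad \Delta=\frac{(4-\nu)_+^2}{4(8-\nu)} .
\end{equation}
Since $\eta\coth\eta\le\sqrt{1+\eta^2}$, we have
\[
\nu\le\frac43\,\frac{1+S}{1+\sqrt{1+\eta^2}}\le2\sqrt6<8 .
\]
We claim that every worldline with rapidity bound $\eta$ obeys
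\begin{equation}
K\ \ge\ \frac{(S+2)^2}{(S^2-1)(1+\Delta)} .
\end{equation}

In the Lemma take
\[
\mu=\frac13,\qquad f=\frac{6\rho}{S+1},\qquad \alpha=\frac{S+2}{S+1},\qquad \beta=\beta_1(1+\Delta),\qquad \beta_1=\frac{S-1}{S+1}.
\]
With $t=\rho/\eta$ we have $\frac38f^2=\beta_1t^2$. Comparing coefficients verifies the identity
\begin{equation}
w^2+\frac6{S+1}\,w\Big(1-\frac w3\Big)-\beta_1(1-w)^2=2\alpha w-\beta_1 .
\end{equation}
Because $t\le1$, it gives $G_\parallel\ge2\alpha w-\beta_1$ at once.

Subtracting Eq.~(5.3) from $G_\perp$ gives
\begin{equation}
\frac{G_\perp-2\alpha w+\beta_1}{\beta_1}=D\,w\Big(1-\frac w3\Big)+(1-w)^2-t^2\Big(1-\frac w3\Big)^2,
\end{equation}
where $D=6(\rho\coth\rho-1)/(S-1)$. The function $\rho\coth\rho-1=\sum_{m\ge1}2\rho^2/(\rho^2+m^2\pi^2)$ is increasing and concave in $\rho^2$. Hence $t^2\nu/3\le D\le\nu/3$.

At $t=1$ the right side of Eq.~(5.4) equals
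\[
Q(w)=\frac w9\big[(8-\nu)w-3(4-\nu)\big]\ \ge\ -\Delta .
\]
For general $t$ it is at least $t^2Q(w)$ when $w\le3$, and at least $Q(w)$ when $w\ge3$. In both cases it is at least $-\Delta$. So $G_\perp\ge2\alpha w-\beta$, and the Lemma proves Eq.~(5.2).

Now let $\eta\ge9/2$. The function $\eta-1-\frac29(S-1)$ is increasing, because $dS/d\eta<\sqrt{27/2}$. It is positive at $\eta=9/2$, where $S<16.6$. Thus $\nu\ge4$ and $\Delta=0$, so that
\[
K_*\ \ge\ 1+\frac{4S+5}{S^2-1}\ >\ 1+\frac4{\sqrt{S^2-1}}=1+\frac{c_*}\eta .
\]

For the upper bound consider rectilinear motion, $u=(\cosh\theta,\sinh\theta,0,0)$, for which $a=|\dot\theta|$ and $j=|\ddot\theta|$. Take
\begin{equation}
\theta(\tau)=\frac1k\ln\cosh k\tau-\eta\quad\text{for }|\tau|\le\ell,\qquad k=\sqrt{3/2},
\end{equation}
where $\theta(\ell)=0$, so that $\ell>\eta$. Continue it by $\theta(\tau+2\ell)=-\theta(\tau)$. Then $|\theta|\le\eta$, and $\dot\theta$ is Lipschitz. On $[-\ell,\ell]$ the signed acceleration is $\tanh k\tau$, and $(a^2-1)^2+\frac23j^2=2\,{\rm sech}^4k\tau$. Since $\int_0^\infty{\rm sech}^4z\,dz=2/3$,
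\[
1-\frac1K\ \le\ K\av{a^2}^2-2\av{a^2}+1=\Big\langle(a^2-1)^2+\frac23j^2\Big\rangle<\frac{4}{3k\ell}<\frac{c_*}\eta .
\]
Convolving $\theta$ with a narrow smooth probability density keeps $|\theta|\le\eta$ and changes $K$ arbitrarily little. The strict inequality therefore holds for a smooth periodic worldline. This completes the proof of Theorem 2. \hfill$\Box$

\medskip
The upper bound holds for every $\eta>c_*$, while every circle has $K>5/3$. Circular motion is therefore not optimal once $\eta\ge5c_*/2$, and in particular for $\gamma\ge8$.

\section{Unruh Effect and the Rigidity of the Planck Spectrum}

A large second moment could come from a faint high-energy tail, so Theorem 2 does not imply Theorem 1(i). We need an argument at finite time separations. It has two parts. A nearly Planckian spectrum forces most chords to be close to those of a hyperbola. Bounded energy forces a fraction of order $1/\eta$ of the chords to be far from them.

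Dilate so that $T=1/\pi$, and write $P=P_{1/\pi}$. This is the spectrum of the hyperbola with $a=2$, on which $\sigma=\sinh s$. From now on $\sigma$ stands for $\sigma(\tau,\tau+s)$, with $s>0$. By Eq.~(2.4),
\begin{equation}
Z(s):=\frac1{\sinh^2s}-\Big\langle\frac1{\sigma^2}\Big\rangle=4\pi\int_0^\infty(F-P)\cos Es\,dE .
\end{equation}

\medskip\noindent{\em The spectrum controls the chords.} Write $x(\tau')-x(\tau)=\sigma m$, with $m$ a unit future timelike vector. Put $u=u(\tau)$ and $u'=u(\tau')$. Differentiation gives
\begin{equation}
\partial_\tau\partial_{\tau'}\ln\sigma=\frac{[\,2(m\cdot u)m-u\,]\cdot u'}{\sigma^2}\ \ge\ \frac1{\sigma^2},
\end{equation}
because the vector in brackets is again a unit future timelike vector. This is an infinitesimal form of the Lorentzian Ptolemy inequality \cite{rxz}. Its Euclidean counterpart underlies the Doyle--Schramm formula for the M\"obius energy of a knot \cite{ks}.

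At fixed $s$, the quantity $(\partial_\tau+\partial_{\tau'})\partial_{\tau'}\ln\sigma$ is the $\tau$-derivative of a bounded function. Its mean vanishes, so
\[
\frac{d^2}{ds^2}\av{\ln\sigma}=-\av{\partial_\tau\partial_{\tau'}\ln\sigma}\le-\av{\sigma^{-2}} .
\]
Define $\lambda(\tau,s)=\ln(\sigma/\sinh s)$, which is smooth and $O(s^2)$ at $s=0$. Since $(\ln\sinh s)''=-1/\sinh^2s$, we obtain $\av\lambda''\le Z$. Integrating twice,
\[
\av\lambda\le4\pi\int_0^\infty(F-P)\,\frac{1-\cos Es}{E^2}\,dE .
\]
Also $\av{e^{-2\lambda}}-1=-Z\sinh^2s$. For the nonnegative function $B(\lambda)=e^{-2\lambda}-1+2\lambda$, these two relations give
\begin{equation}
\av{B(\lambda(\cdot,s))}\ \le\ 4\pi\int_0^\infty(F-P)\Big[\frac{2(1-\cos Es)}{E^2}-\sinh^2s\,\cos Es\Big]dE .
\end{equation}
The right side is linear in the spectrum and contains no other information about the worldline.

\medskip\noindent{\em Bounded energy spoils some chords.} Fix $s\in[2,3]$ and $\tau$. For integer $i$ put $x_i=x(\tau+is)$ and $d_i=x^0_{i+1}-x^0_i$, so that
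\begin{equation}
s\le d_i\le s\cosh\eta .
\end{equation}
Let $\sigma_{i,l}$ be the length of the chord from $x_i$ to $x_l$. Call $i$ {\em good} if $|\lambda|\le1/4$ for each of the three chords $(i-1,i+1)$, $(i,i+2)$ and $(i-1,i+2)$. The first two span proper time $2s$, and the third spans $3s$.

Let $U=x_{i+1}-x_i$, $V=x_{i+2}-x_{i-1}$ and $q=V^2/(2U\cdot V)$. The vector $V-qU$ has square $q^2U^2>0$. Its product with $U$ is positive, because $(U\cdot V)^2\ge U^2V^2$. So it is future timelike, and its time component is positive:
\[
d_{i-1}+d_i+d_{i+1}\ge q\,d_i .
\]
Furthermore,
\[
2U\cdot V=\sigma_{i-1,i+1}^2+\sigma_{i,i+2}^2-\sigma_{i-1,i}^2-\sigma_{i+1,i+2}^2 .
\]
For good $i$ this gives
\[
q\ \ge\ \frac{\sinh^23s}{2e\,\sinh^22s}\ \ge\ \frac{e^{2s-1}}2\ >\ 1+2\cosh1 ,
\]
and therefore $d_{i-1}+d_{i+1}\ge2\cosh(1)\,d_i$.

Let $I=\lfloor\eta\rfloor+1$, and suppose that all $i$ with $|i|<I$ are good. The sums $y_i=d_i+d_{-i}$ then obey $y_1\ge\cosh(1)\,y_0$ and $y_{i-1}+y_{i+1}\ge2\cosh(1)\,y_i$ for $1\le i<I$. By induction, $y_{i+1}/y_i\ge\cosh(i+1)/\cosh i$. Hence $y_I\ge2s\cosh I>2s\cosh\eta$, contradicting Eq.~(6.4).

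So, for every $\tau$, one of these $2I-1\le2\eta+1$ indices is not good. We have $B(\lambda)>1/10$ whenever $|\lambda|>1/4$. Summing $B$ over the three chords of each index and taking the mean over $\tau$,
\begin{equation}
2\av{B(\lambda(\cdot,2s))}+\av{B(\lambda(\cdot,3s))}\ \ge\ \frac1{10(2\eta+1)} .
\end{equation}

\medskip\noindent{\em Combining the two parts.} Insert Eq.~(6.3), taken at $2s$ and at $3s$, into Eq.~(6.5). Then integrate against a fixed smooth probability density supported in $2<s<3$. The result is
\[
\frac1{10(2\eta+1)}\ \le\ \int_0^\infty(F-P)\,\Psi(E)\,dE ,
\]
where $\Psi$ depends neither on the worldline nor on $\eta$. The first term in the bracket of Eq.~(6.3) is $O((1+E^2)^{-1})$. The second decreases faster than any power of $E$ after the integration over $s$. Thus $|\Psi|\le{\rm const}/(1+E^2)$. Undoing the dilation gives Eq.~(1.3). \hfill$\Box$

\medskip
The defect is already present in a finite band. Suppose that $|F-P_T|\le\delta T$ for $0\le E\le\Lambda T$, with $\delta\le1$. Since $0\le F(E)\le F(0)$, we have $|F-P_T|\le2T$ for all $E\ge0$. The left side of Eq.~(1.3) is then at most $T^2(\pi\delta/2+2/\Lambda)$. For $\Lambda=4(1+\eta)/c_1$ this forces $\delta\ge c_1/[\pi(1+\eta)]$.

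\section{Unruh Effect and Oscillating Detectors}

To prove Theorem 1(ii) we use a smoothed version of the alternating uniform acceleration of Ref.~\cite{douk}. Again let $T=1/\pi$. In this section $C$ and $C'$ denote positive constants independent of $\eta\ge4$.

Let $\theta_0$ be the triangular wave with slopes $\pm2$ and extreme values $\pm\eta$. Its turning points are a proper time $\eta$ apart. Let the rapidity $\theta$ be the convolution of $\theta_0$ with a fixed smooth even probability density supported in $[-\frac12,\frac12]$. Then $|\theta|\le\eta$, $|\dot\theta|\le2$ and $|\theta-\theta_0|\le1$. All derivatives of $\theta$ are bounded uniformly in $\eta$. The worldline is periodic, and
\[
\sigma^2=I_+I_-,\qquad I_\pm=\int_\tau^{\tau+s}e^{\pm\theta}\,d\tau' .
\]

The difference $\sinh^{-2}s-\sigma^{-2}$ vanishes unless $[\tau,\tau+s]$ comes within $1/2$ of a turning point. This happens for a fraction at most $(s+1)/\eta$ of the values of $\tau$. For $s\le1$ the difference and its first two $s$-derivatives are bounded by $C$. This follows from Eq.~(2.1), whose integrand involves only differences of $\theta$.

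For $s\ge1$ the bound $|\dot\theta|\le2$ gives $I_\pm\ge C'\max e^{\pm\theta}$, where the maximum is taken over $[\tau,\tau+s]$. Consequently
\[
|\partial_s\sigma^{-2}|+|\partial_s^2\sigma^{-2}|\le C\sigma^{-2},\qquad \sigma^2\ge C'e^{\max\theta-\min\theta}.
\]
If $1\le s\le\eta$, the interval contains a monotone piece of $\theta_0$ of length at least $s/2$. Hence $\sigma^2\ge C'e^s$. If $s\ge\eta$, the interval contains at least $s/2\eta$ consecutive pieces of length $\eta$. The reverse triangle inequality then gives $\sigma\ge C'(s/\eta)e^{\eta/2}$.

Altogether, the function $Z$ of Eq.~(6.1) obeys
\[
|Z|+|Z'|+|Z''|\le
\begin{cases}C(s+1)e^{-s}/\eta,&0\le s\le\eta,\\[2pt] C\eta^2e^{-\eta}/s^2,&s\ge\eta .\end{cases}
\]
The integral of this bound over $s>0$ is at most $C/\eta$. Now $F-P=(2\pi^2)^{-1}\int_0^\infty Z\cos Es\,ds$, and $Z'(0)=0$ because $Z$ extends to a smooth even function. Two integrations by parts give $(1+E^2)|F-P|\le C/\eta$. After undoing the dilation, this is Eq.~(1.4). \hfill$\Box$

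\section{Conclusions and Perspectives}

The non-thermal character of laboratory vacuum noise cannot be removed by redesigning the orbit. At bounded energy it can only be reduced, and the best reduction is logarithmic in the energy.

Theorem 2 also limits how nearly constant the detailed-balance temperature can be. If $T_-\le T(E)\le T_+$ for all $E>0$, then $P_{T_-}\le F\le P_{T_+}$. Hence $M_0\ge\pi T_-^2/12$ and $M_2\le\pi^3T_+^4/30$, and so
\begin{equation}
T_+/T_-\ \ge\ K^{1/4}\ \ge\ K_*(\eta)^{1/4}.
\end{equation}

Within the scalar model, the closed formulas give the following figures.

(i) Rogers' trap operates at $v=0.6$, where $K_*=77/27\simeq2.85$. His circular orbit already has the least $K$ available at that speed.

(ii) The laser orbit at the design point of Ref.~\cite{wang} has peak momentum $1.3\,mc$, and hence peak speed just below $0.8$. No continuously operated orbit with that peak speed has $K\le2$.

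(iii) At $\gamma=2\times10^5$, the scale of LEP, a ring has $K\simeq5/3$. The optimum lies between $1.084$ and $1.093$.

(iv) To reach $K\le1.01$ one needs $\eta>108$, that is, $\gamma>10^{46}$.

The results have definite limits. We have not determined $K_*$ exactly for $v>4/5$. In particular, we know only that the circle ceases to be optimal somewhere between $\gamma=5/3$ and $\gamma=8$. The constant $c_1$ produced by Section 6 is small and has not been optimized. The theorems concern first-order, long-time mean rates of a monopole detector in the free-space scalar vacuum. They do not cover a detector gated during a single stretch of acceleration \cite{fjl}, nor cavities, whose walls change the vacuum correlations \cite{vgm,bul}. Spin and electric-dipole detectors have different sum rules, and the corresponding optimal orbits remain to be found.

\end{document}
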